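\documentclass{amsart}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathop{\mathrm{vol}}\nolimits}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black,bookmarks=false]{hyperref}
\def\arXiv#1{arXiv:\href{https://arxiv.org/abs/#1}{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Three-point bounds for sphere packing via cyclic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three-point bound for sphere packing due to Cohn, de Laat, and Salmon, under its original hypotheses. The proof compares a finite packing in a cube with its own cyclic shifts. It needs no Poisson summation or smoothing, and the only limit it takes is the one that defines density. The same idea proves their bound for lattice packings without duality theory.
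\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many of the strongest upper bounds in packing problems come from positive definite functions. Delsarte \cite{Delsarte} used them to constrain the pairs of points in a code, and Cohn and Elkies \cite{CE} carried his linear programming bound over to sphere packings in $\R^n$. Constraints on triples give better bounds, as Schrijver \cite{Schrijver} showed for binary codes and Bachoc and Vallentin \cite{BV} for spherical codes. The Euclidean three-point bound is due to Cohn, de Laat, and Salmon \cite{CLS}, who used it to improve the density bounds in dimensions $4$ through $7$ and $9$ through $16$.

In this paper, we give a simpler proof of their theorem. Call a subset of $\R^n$ \emph{separated} if its distinct points are at distance at least $r$ from each other, so that they are the centers of a packing by translates of the ball $B^n_{r/2}$ of radius $r/2$. A symmetric function $K \colon \R^n \times \R^n \to \R$ is a \emph{positive definite kernel} if the matrix $(K(x,y))_{x,y \in C}$ is positive semidefinite for every finite set $C$. No regularity is required of $K$. Our convention for the Fourier transform is $\widehat f(t) = \int f(x) e^{-2\pi i \langle x,t\rangle}\,dx$.

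\begin{theorem}[{Cohn, de Laat, and Salmon \cite[Theorem~1.1]{CLS}}]\label{thm:main}
Fix $0<r<R$. Let $f_2 \colon \R^n \to \R$ be a continuous, integrable function with $\widehat{f_2} \ge 0$ and $\widehat{f_2}(0)=1$, and let $f_3$ be a positive definite kernel on $\R^n$. Assume that
\begin{align}
f_2(x)+f_3(x,0)+f_3(0,x)+f_3(x,x) &\le 0 &&\text{if $r \le |x| \le R$,} \label{eq:near}\\
f_2(x) &\le 0 &&\text{if $|x| \ge R$,} \label{eq:far}\\
f_3(x,y) &\le 0 &&\text{if $r \le |x|,|y| \le R$ and $|x-y| \ge r$,} \label{eq:triple}
\end{align}
and set $M = f_2(0)+f_3(0,0)$. Then every sphere packing in $\R^n$ has upper density at most $\vol(B^n_{r/2})\,M$.
\end{theorem}

The proof in \cite[Section~2.1]{CLS} reduces to periodic packings and applies Poisson summation. The hypotheses on $f_2$ do not justify that formula, so $f_2$ must be replaced by a family of smooth, rapidly decreasing approximations. A second proof \cite[Section~2.2]{CLS} passes through bounds for compact sets and relies on \cite{CS} to handle discontinuous $f_3$.

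The main difficulty is already present in the two-point case $f_3=0$, where several arguments are available. Cohn and Kumar \cite[Section~9]{CK} removed the decay hypotheses of \cite{CE}. Oliveira and Vallentin \cite{OV} truncate the auxiliary function and then periodize it, Wackenhuth \cite{Wackenhuth} uses invariant random packings, and Salmon \cite{Salmon} uses autocorrelation measures of periodic packings. The most direct earlier argument we know, and the closest to ours, is that of Cohn and Zhao \cite[Theorem~3.3]{CZ}; see also \cite{CdCI}. They apply positive definiteness to a signed measure, namely a finite piece of the packing minus a multiple of Lebesgue measure on a larger ball. They then evaluate the cross term and the self-interaction of the Lebesgue measure by two limit computations.

We compare a finite packing with another finite packing instead: the same points, shifted cyclically in a cube. The shifted copy is again a packing, so its self-interaction needs no new estimate. Each of its points is uniformly distributed when the shift is random, so the cross term can be bounded using \eqref{eq:far} alone. Positive definiteness is needed only for finite sets, there are no error terms, and the outcome is the explicit inequality
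\begin{equation}\label{eq:finite}
|X| \le M(L+2R)^n
\end{equation}
for every separated subset $X$ of a cube of side $L$.

To our knowledge this comparison is new, but its ingredients are familiar. Averaging over translates goes back at least to the Bassalygo--Elias inequality \cite{Bassalygo} (compare \cite[Proposition~2.1]{CZ}), and repeating a finite patch periodically is standard \cite[Appendix~A]{CE}. The way $f_3$ enters, by taking one sphere center as the origin, is the idea of \cite{CLS}.

The same comparison proves the lattice bound from \cite{CLS}. Its proof there depends on a strong duality theorem for infinite-dimensional linear programs \cite[Theorem~3.1 and Proposition~3.5]{CLS}, which is used to reduce to Schwartz functions.

\begin{theorem}[{Cohn, de Laat, and Salmon \cite[Theorem~1.4]{CLS}}]\label{thm:lattice}
Fix $r>0$, and let $f \colon \R^n \times \R^n \to \R$ be a continuous, integrable function with $\widehat f \ge 0$ and $\widehat f(0,0)=1$. Assume that $f(x,y) \le 0$ for every $(x,y) \ne (0,0)$ such that $|x|$, $|y|$, $|x+y|$, and $|x-y|$ all lie in $\{0\} \cup [r,\infty)$. Then every lattice packing in $\R^n$ has density at most $\vol(B^n_{r/2})\sqrt{f(0,0)}$.
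\end{theorem}

In Section~\ref{sec:main}, we give the complete proof of Theorem~\ref{thm:main}. In Section~\ref{sec:further}, we adapt it to Theorem~\ref{thm:lattice} and to the stronger, untruncated form of Theorem~\ref{thm:main}. The numerical bounds in \cite{CLS} come from applying these theorems to functions found by computer, and we do not revisit those computations.

\section{Truncated three-point bound via cyclic shifts}\label{sec:main}

We use one standard fact \cite[Chapter~I, Corollary~1.26]{SW}: if $f \colon \R^d \to \R$ is continuous and integrable and $\widehat f \ge 0$, then $\widehat f$ is integrable and $f(x) = \int \widehat f(t) e^{2\pi i \langle x,t\rangle}\,dt$ for all $x$. In particular, $f$ is even. For finite sets $X$ and $Y$, write
\[
E(X,Y) = \sum_{x \in X}\sum_{y \in Y} f(x-y).
\]
Then
\begin{equation}\label{eq:pd}
2E(X,Y) \le E(X,X)+E(Y,Y),
\end{equation}
because the right side minus the left side is the integral of
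\[
\widehat f(t)\, \bigg|\sum_{x \in X} e^{2\pi i \langle x,t\rangle} - \sum_{y \in Y} e^{2\pi i \langle y,t\rangle}\bigg|^2.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $E$ using $f=f_2$. We first check that
\begin{equation}\label{eq:energy}
E(X,X) \le M|X| \quad\text{for every finite separated set $X$.}
\end{equation}
Fix $x \in X$, and let $U = \{x-y : y \in X,\ 0<|x-y| \le R\}$. Positive definiteness of $f_3$, followed by \eqref{eq:triple} and \eqref{eq:near}, gives
\begin{align*}
0 \le \sum_{u,v \in U \cup \{0\}} f_3(u,v)
&\le f_3(0,0) + \sum_{u \in U} \big(f_3(u,0)+f_3(0,u)+f_3(u,u)\big)\\
&\le f_3(0,0) - \sum_{u \in U} f_2(u).
\end{align*}
By \eqref{eq:far}, it follows that $\sum_{y \in X} f_2(x-y) \le f_2(0)+\sum_{u \in U} f_2(u) \le M$. Summing over $x$ proves \eqref{eq:energy}.

Now let $X$ be a separated set of $N \ge 1$ points in a cube of side $L$, which we may take to be $[R,R+L]^n$. Put $T=L+2R$ and $Q=[0,T)^n$. For $z \in Q$, let $X_z \subseteq Q$ be the set $X+z$ with all coordinates reduced modulo $T$. The translates of $X$ by $T\Z^n$ are at distance at least $2R>r$ from each other, so $X_z$ is again a separated set of $N$ points. Hence \eqref{eq:pd} and \eqref{eq:energy} give
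\[
E(X,X_z) \le MN.
\]
Average this inequality over $z \in Q$. Each of the $N$ points of $X_z$ is uniformly distributed in $Q$, and so
\[
\frac{N}{T^n} \sum_{x \in X} \int_Q f_2(x-y)\,dy \le MN.
\]
For $x \in X$, the cube $Q$ contains every $y$ with $|x-y|<R$. Thus $f_2(x-y) \le 0$ for $y \notin Q$, and each integral is at least $\int_{\R^n} f_2 = 1$. We conclude that $N \le MT^n$, which is \eqref{eq:finite}.

Finally, consider a packing by balls of radius $r/2$. Those that meet a given cube of side $L$ have their centers in a cube of side $L+r$. By \eqref{eq:finite}, they cover a fraction at most
\[
\vol(B^n_{r/2})\,M\,\bigg(1+\frac{r+2R}{L}\bigg)^n
\]
of the given cube, and letting $L \to \infty$ completes the proof.
\end{proof}

\begin{remark}
It makes no difference if density is defined using large balls. In a tiling by cubes of side $L$, the tiles that meet a ball of radius $\rho$ lie in a ball of radius $\rho+L\sqrt n$. A bound on the covered fraction of every tile therefore holds for the ball up to a factor of $(1+L\sqrt n/\rho)^n$, which tends to $1$ as $\rho \to \infty$.
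\end{remark}

\section{Lattice and untruncated three-point bounds}\label{sec:further}

The remaining bounds do not require the auxiliary function to be nonpositive outside a ball. To do without that hypothesis, we shift both copies of the packing, at the cost of one application of dominated convergence. The limit that arises also appears in the proof of \cite[Theorem~3.3]{CZ}.

\begin{proposition}\label{prop:periodic}
Let $f \colon \R^d \to \R$ be continuous and integrable, with $\widehat f \ge 0$ and $\widehat f(0)=1$. Let $P$ be a union of $k \ge 1$ distinct cosets of a lattice $\Gamma$ in $\R^d$. If $E(Y,Y) \le M|Y|$ for every finite set $Y \subseteq P$, then $k/\vol(\R^d/\Gamma) \le M$.
\end{proposition}

\begin{proof}
Let $D$ be a half-open fundamental parallelepiped for $\Gamma$, and let $Q=mD$ for a positive integer $m$. The set $P$ consists of $N=km^d$ cosets of $m\Gamma$, so $Y_z = (P+z) \cap Q$ has exactly $N$ points, each uniformly distributed in $Q$ when $z$ is. By \eqref{eq:pd} and translation invariance of $E$, we have $E(Y_z,Y_w) \le MN$. Averaging over independent $z,w \in Q$ and dividing by $N$ gives
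\[
M \ge \frac{N}{\vol(Q)^2} \iint_{Q \times Q} f(x-y)\,dx\,dy
= \frac{k}{\vol(D)} \int_{\R^d} f(u)\,\frac{\vol(D \cap (D+u/m))}{\vol(D)}\,du.
\]
As $m \to \infty$, the last integral tends to $\widehat f(0)=1$ by dominated convergence.
\end{proof}

\subsection{Lattice packings}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $\Lambda \subseteq \R^n$ be a separated lattice, and take $P=\Gamma=\Lambda \times \Lambda$. If $(x,y) \in \Gamma$, then $x$, $y$, and $x \pm y$ all belong to $\Lambda$. Hence $f \le 0$ on $\Gamma \setminus \{(0,0)\}$, and $E(Y,Y) \le f(0,0)|Y|$ for every finite set $Y \subseteq \Gamma$. Proposition~\ref{prop:periodic} yields $\vol(\R^n/\Lambda)^{-2} \le f(0,0)$. The packing has density $\vol(B^n_{r/2})/\vol(\R^n/\Lambda)$, so the result follows.
\end{proof}

\subsection{Removing the truncation}

The following form of the three-point bound is obtained in \cite[Section~2.2]{CLS} as a limit of bounds for compact sets.

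\begin{theorem}
The conclusion of Theorem~\ref{thm:main} remains true if \eqref{eq:near}--\eqref{eq:triple} are replaced by the conditions
\begin{align*}
f_2(x)+f_3(x,0)+f_3(0,x)+f_3(x,x) &\le 0 &&\text{if $|x| \ge r$,}\\
f_3(x,y)+f_3(-x,y-x)+f_3(-y,x-y) &\le 0 &&\text{if $|x|,|y|,|x-y| \ge r$.}
\end{align*}
\end{theorem}

\begin{proof}
Let $Y$ be a finite separated set, and define $E$ using $f_2$. Positive definiteness, applied for each fixed $a$, shows that
\[
\sum_{a,b,c \in Y} f_3(b-a,c-a) \ge 0.
\]
The second condition, with $x=b-a$ and $y=c-a$, says that the terms indexed by $(a,b,c)$, $(b,a,c)$, and $(c,a,b)$ have nonpositive sum whenever $a$, $b$, and $c$ are distinct. Summing over all such triples shows that their total contribution is nonpositive. By the first condition, the remaining terms contribute at most $|Y|f_3(0,0) - \sum_{a \ne b} f_2(b-a)$. Therefore $E(Y,Y) \le M|Y|$.

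If $X$ is a nonempty separated subset of a cube of side $L$, then $P=X+(L+r)\Z^n$ is separated, and Proposition~\ref{prop:periodic} gives $|X| \le M(L+r)^n$. The density bound follows as at the end of Section~\ref{sec:main}.
\end{proof}

\end{document}
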